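\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\RS}{\widehat{\mathbb C}}
\newcommand{\Ch}{\mathcal P}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bE}{\mathbf E}
\newcommand{\Dper}{D_{\mathrm{per}}}
\newcommand{\im}{\operatorname{Im}}

\title{A priori bounds for Herman rings via Dirichlet energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By comparing the Dirichlet energies of boundary bump functions along the rotation, we give a short proof of Lim's theorem: bounded type Herman rings of the simplest configuration are bounded by uniform quasicircles, whatever their modulus. The proof consists of two linear inequalities, and it treats all scales and all moduli at once. It does not use the Covering Lemma, the Quasi-Additivity Law, or canonical laminations.
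\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{On Herman rings}
An invariant Herman ring of a rational map $f$ is an annular Fatou component on which $f$ is conformally conjugate to an irrational rotation $R_\theta(z)=e^{2\pi i\theta}z$. The number $\theta$ has \emph{bounded type} if the supremum $\beta(\theta)$ of its partial quotients is finite.

Zhang \cite{Zha11} proved that bounded type Siegel disks of rational maps are quasidisks, and Shishikura's surgery \cite{Shi87} carries this over to Herman rings. The resulting bound on the dilatation deteriorates as the modulus of the ring tends to zero. Lim \cite{Lim25} obtained a bound independent of the modulus for the following class.

\begin{definition}
Let $d_0,d_\infty\ge2$ and let $\theta$ have bounded type. A rational map $f$ of degree $d=d_0+d_\infty-1$ belongs to $\mathcal H_{d_0,d_\infty,\theta}$ if
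\begin{enumerate}
\item[(I)] it fixes $0$ and $\infty$ with local degrees $d_0$ and $d_\infty$;
\item[(II)] it has an invariant Herman ring $A$ of rotation number $\theta$;
\item[(III)] $A$ separates $0$ from $\infty$;
\item[(IV)] all its other critical points lie on $\partial A$.
\end{enumerate}
\end{definition}

\begin{thmx}[\emph{A priori bounds}, Lim]\label{thm:A}
There is a constant $K=K(d_0,d_\infty,\beta(\theta))$ such that for every $f\in\mathcal H_{d_0,d_\infty,\theta}$, both components of $\partial A$ are $K$-quasicircles. In fact, some $K$-quasiconformal homeomorphism of $\RS$ fixes $0$ and $\infty$, maps a round annulus conformally onto $A$, and conjugates the rotation to $f$ on the closure of that annulus.
\end{thmx}

This is the main theorem of \cite{Lim25}, where it is used to construct Herman curves as limits of thin rings. Our purpose is to give a simpler proof of it.

\subsection{On the proof}
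Lim works in the near-degenerate regime of Kahn, Lyubich and Dudko \cite{Kah06,KL09,DL22}. His argument combines the Quasi-Additivity Law, the Covering Lemma, an analysis of waves, and a study of canonical laminations under pullback. It also distinguishes shallow from deep scales, and scales above the modulus from scales below it. Drach \cite{Dra26} recently found a short proof of the Covering Lemma, which simplifies one of these inputs. We know of no other proof of Theorem~\ref{thm:A}.

We replace extremal width by Dirichlet energy. By Douglas's formula, the energy is an integral against the Liouville measure, so it is exactly additive over positions and scales. This lets us average along the rotation without accumulating errors. Apart from classical function theory and continued fractions, our only input is the fact that each individual ring is bounded by quasicircles, with no control on the dilatation. This is the result of Shishikura and Zhang recalled above, on which \cite{Lim25} also relies.

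Several ideas are borrowed. From \cite[\S\S3--4]{Lim25} we take the plan of spreading degeneration around the circle, and the observation that an arc passing over a critical point must meet a preimage of the ring. Using a conformal invariant that is monotone except at boundedly many critical passages goes back to \'Swi\k{a}tek \cite{Swi88}. The kernel in \eqref{eq:p} is, up to a constant, the mass of Brownian excursions that leave a subdomain \cite{LSW03,LW04}, and Lemma~\ref{lem:kac} is a variant of Kac's return time argument; no probability is needed below. Energy is also estimated by hyperbolic area in \cite{Dra26}, for different test functions.

\subsection{Outline}
In Section~\ref{sec:prelim}, we uniformize the two disks complementary to the ring and attach two numbers to each scale $2^{-n}$. The first, $\bE_n$, is the largest energy of a bump function at that scale. The second, $\ba_n$, is the normalized Liouville measure of all pairs of points at that scale. Theorem~\ref{thm:A} amounts to a uniform bound on $\bE_n$.

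Section~\ref{sec:spread} shows that the largest energy is controlled by the average one:
\[
\bE_n\le C\Big(1+\sum_{j}2^{-|j-n|}\ba_j\Big).
\]
This is the only step in which the two sides of the ring interact. Sections~\ref{sec:loss} and~\ref{sec:trade} show that a single scale controls the sum over many coarser scales:
\[
\sum_{j=m}^{n-2}\ba_j\le C\big(\bE_n+2^{n-m}\big).
\]
The reason is as follows. Away from the critical points, energy increases along orbits, and on average the gain cannot exceed what is lost at the critical points. This gain bounds the Liouville measure lost under iteration. In turn, every pair of points loses its measure once a critical point separates it.

In Section~\ref{sec:bounds}, we observe that a bounded sequence satisfying both inequalities is bounded in terms of $C$ alone. Appendix~\ref{sec:app} lists the standard facts about energy that we use.

\section{Preliminaries}\label{sec:prelim}

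Fix $f\in\mathcal H_{d_0,d_\infty,\theta}$, with Herman ring $A$ of modulus $\mu$. The letter $C$ denotes constants that depend only on $d$ and $\beta(\theta)$ and may change from line to line. For a closed interval $I\subset\R$, let $|I|$ be its length and $3I$ the concentric interval of length $3|I|$. We write $\HH$ for the upper half-plane and normalize the Dirichlet energy as $D(u)=\pi\int|\nabla u|^2$.

\subsection{Irrational rotations}
Bounded type enters our estimates through the following standard consequence of the theory of continued fractions.
\begin{itemize}
\item[(R)] There is an integer $\kappa=\kappa(\beta(\theta))$ such that for every $N\ge1$, the points $k\theta$, $0\le k<N$, cut $\R/\Z$ into arcs of length between $1/(\kappa N)$ and $\kappa/N$.
\end{itemize}
This property is unchanged by $\theta\mapsto-\theta$, so the orientation of the ring is immaterial. Fix $n_0\ge1$ with $3\cdot2^{-n_0}<1/(2\kappa)$. By (R) with $N=2$, if $|I|\le2^{-n_0}$, then $3I$ and $3I-\theta$ are disjoint modulo $1$.

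\subsection{Herman rings}

\begin{theorem}[\cite{Zha11}]\label{thm:zhang}
If a rational map of degree at least two has a fixed Siegel disk of bounded type, then the boundary of that disk is a quasicircle.
\end{theorem}

\begin{corollary}\label{cor:qual}
There is a quasiconformal homeomorphism $\Phi$ of $\RS$ that maps $\{1<|z|<e^{2\pi\mu}\}$ conformally onto $A$ and conjugates $R_\theta$ to $f$ on the closed annulus. No bound on its dilatation is asserted.
\end{corollary}

\begin{proof}
Cut the sphere along an invariant analytic curve in $A$ and replace one side by a rotating disk. This surgery \cite{Shi87} (see also \cite[\S7.3]{BF14}) yields a rational map with a bounded type Siegel disk, whose boundary is a quasiconformal image of the remaining component of $\partial A$. By Theorem~\ref{thm:zhang}, both components of $\partial A$ are quasicircles. Hence the linearizing map extends quasiconformally to the sphere.
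\end{proof}

For $\bullet\in\{0,\infty\}$, let $Y^\bullet$ be the component of $\RS\setminus\overline A$ containing $\bullet$. We may assume that $\Phi$ maps the unit disk onto $Y^0$. Parametrize $\partial Y^0$ and $\partial Y^\infty$ by
\[
h^0(x)=\Phi(e^{2\pi ix}),\qquad h^\infty(x)=\Phi(e^{2\pi\mu}e^{2\pi ix}),
\]
so that $f(h^\bullet(x))=h^\bullet(x+\theta)$.

Let $\Pi^\bullet:\HH\to Y^\bullet\setminus\{\bullet\}$ be a universal covering with deck transformation $z\mapsto z+1$. We take $\Pi^0$ conformal and $\Pi^\infty$ anticonformal, so that the two sides can be treated alike. The map $\Pi^\bullet$ extends to a covering $\HH\cup\R\to\overline{Y^\bullet}\setminus\{\bullet\}$, and there is an increasing homeomorphism $\psi^\bullet:\R\to\R$ with
\[
\Pi^\bullet\circ\psi^\bullet=h^\bullet,\qquad \psi^\bullet(x+1)=\psi^\bullet(x)+1.
\]
By Corollary~\ref{cor:qual}, $\psi^\bullet$ is quasisymmetric. Our task is to bound its quasisymmetry constant.

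When only one side is involved, we drop the superscript $\bullet$. Let $Z$ be the set of $x\in\R$ for which $h(x)$ is a critical point of $f$. For $q\ge1$, let $Z_q=\bigcup_{0\le k<q}(Z-k\theta)$. This set has at most $2dq$ points modulo $1$.

\begin{lemma}\label{lem:lift}
There are a domain $\Omega=\Omega+1\subset\HH$ and a conformal isomorphism $T:\Omega\to\HH$ with the following properties.
\begin{enumerate}
\item $\Pi\circ T=f\circ\Pi$ and $T(z+1)=T(z)+d_\bullet$.
\item $T^{-1}$ extends to a continuous self-map of $\HH\cup\R$.
\item If $x\notin Z$, then $\Omega$ contains a half-disk centered at $\psi(x)$, and $T$ extends conformally across its diameter. Moreover,
\[
T(\psi(x))=\psi(\tau(x)),\qquad\text{where }\ \tau(x)=x+\theta+\nu(x),\quad \nu(x)\in\Z.
\]
\item The function $\nu$ is locally constant and non-decreasing on $\R\setminus Z$. There is a point $c\in Z$ such that $\nu$ jumps at every point of $c+\Z$.
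\end{enumerate}
\end{lemma}

\begin{proof}
Apply the argument principle to an invariant curve in $A$: inside it, $f$ has one more zero than it has poles. The origin is a zero of order $d_0$, and $f$ has only $d_0-1$ finite poles. So all finite poles lie in $Y^0$, and there is no other zero in $Y^0$. Thus $\bullet$ is its own only preimage in $Y=Y^\bullet$.

Every component of $f^{-1}(Y)$ avoids $\overline A$ and contains a preimage of $\bullet$. Hence $Y_1=Y\cap f^{-1}(Y)$ is a single component. By (IV), the map $f:Y_1\setminus\{\bullet\}\to Y\setminus\{\bullet\}$ is an unbranched covering of degree $d_\bullet$. Therefore $Y_1$ is a disk, $\Omega=\Pi^{-1}(Y_1\setminus\{\bullet\})$ is simply connected, and $f$ lifts to an isomorphism $T$ satisfying (1).

The cluster set of $\Pi\circ T^{-1}$ at $w\in\R$ is connected and lies in the finite set $f^{-1}(\Pi(w))$, so it is one point. Since $\Pi$ is a covering, (2) follows.

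If $x\notin Z$, then $f$ is injective near $h(x)$. As $f$ is a homeomorphism of $\overline A$, it must send the points of $Y$ near $h(x)$ into $Y$. This gives the half-disk in (3). The lift $T$ has continuous real boundary values on its diameter, and Schwarz reflection gives the rest of (3). By continuity, $\nu$ is locally constant.

A conformal map preserves the cyclic order of accessible boundary points. Take $\xi<\eta<\xi+k$, with $\xi,\eta\in\psi(\R\setminus Z)$ and $k\in\Z$. Since $T(\xi)<T(\xi+k)$, we get $T(\xi)<T(\eta)$. So $\tau$ is increasing and $\nu$ is non-decreasing. Finally, $\nu(x+1)=\nu(x)+d_\bullet-1$ and $d_\bullet\ge2$, which proves (4).
\end{proof}

The iterate $T^q$ maps $\Omega_q=T^{-q}(\HH)$ conformally onto $\HH$ and extends across $\psi(\R\setminus Z_q)$. For distinct $\xi,\eta\in\psi(\R\setminus Z_q)$ we have
\begin{equation}\label{eq:p}
p_q(\xi,\eta):=\frac1{(\xi-\eta)^2}-\frac{(T^q)'(\xi)\,(T^q)'(\eta)}{(T^q(\xi)-T^q(\eta))^2}\ \ge\ 0.
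\end{equation}
Indeed, by the Schwarz--Pick lemma, $T^{-q}$ does not increase $|z-z'|^2/(\im z\,\im z')$. Apply this at $T^q(\xi)+i\varepsilon$ and $T^q(\eta)+i\varepsilon$, and let $\varepsilon\to0$. Taking $q=1$ and $\eta=\xi+1$ in \eqref{eq:p} gives
\begin{equation}\label{eq:deriv}
T'(\xi)\le d_\bullet.
\end{equation}

\subsection{Measuring degeneration}
A \emph{chord} is a pair $x<y$ of real numbers, and its \emph{length} is $y-x$. The \emph{Liouville measure} $\Lambda$ on chords is the pullback of $d\xi\,d\eta/(\xi-\eta)^2$ under $\xi=\psi(x)$, $\eta=\psi(y)$. It descends to the space $\Ch$ of chords modulo integer translation. On $\Ch$,
\begin{equation}\label{eq:long}
\Lambda\{y-x>1\}=\int_0^1\!\int_{\xi+1}^\infty\frac{d\eta\,d\xi}{(\xi-\eta)^2}=1.
\end{equation}
For $j\ge0$, put
\[
S_j=\{2^{-j-1}<y-x\le2^{-j}\}\subset\Ch,\qquad a_j=2^{-j}\Lambda(S_j),
\]
and put $a_j=0$ for $j<0$. For $t=2^{-n}\le1$, splitting $\Ch$ by length gives
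\begin{equation}\label{eq:dyadic}
t\int_{\Ch}\min\Big(1,\frac{(y-x)^2}{t^2}\Big)\,d\Lambda\ \le\ 1+\sum_j2^{-|j-n|}a_j.
\end{equation}

For an interval $I$, let $\phi_I(x)=\big(1-\operatorname{dist}(x,I)/|I|\big)_+$. This bump equals $1$ on $I$ and vanishes outside $3I$. Let $u_I$ be the bounded harmonic extension of $\phi_I\circ\psi^{-1}$ to $\HH$. The \emph{energy} of $I$ is $e(I)=D(u_I)$. By Douglas's formula (D3),
\begin{equation}\label{eq:e}
e(I)=\int_{\Ch}\sum_{k\in\Z}\big(\phi_{I+k}(x)-\phi_{I+k}(y)\big)^2\,d\Lambda.
\end{equation}
Let $I'$ be either of the two intervals of length $|I|$ adjacent to $I$. Direct integration gives
\begin{equation}\label{eq:ratio}
\log\Big(1+\frac{|\psi(I)|}{|\psi(I')|}\Big)=\Lambda\{\text{chords from $I$ to points beyond $I'$}\}\le e(I).
\end{equation}

Boldface letters refer to both sides together:
\[
\be(I)=e^0(I)+e^\infty(I),\qquad \bE_n=\sup_{|I|=2^{-n}}\be(I),\qquad \ba_j=a^0_j+a^\infty_j.
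\]

\begin{lemma}\label{lem:finite}
We have $\sup_j\ba_j<\infty$, and $\bE_n<\infty$ for every $n\ge0$.
\end{lemma}

\begin{proof}
Let $\rho$ be the quasisymmetry constant of $\psi$. Cut $[0,1]$ into intervals $I$ of length $2^{-j-2}$. A chord of $S_j$ with left endpoint in $I$ ends beyond the next interval. So the equality in \eqref{eq:ratio} gives $a_j\le4\log(1+\rho)$. The second claim then follows from \eqref{eq:dyadic} and \eqref{eq:e}.
\end{proof}

\section{Spreading energy}\label{sec:spread}

In this section, we bound the energy of one interval by the average energy along its orbit.

\begin{proposition}\label{prop:spread}
For all $n\ge n_0$, we have $\bE_n\le C\big(1+\sum_j2^{-|j-n|}\ba_j\big)$.
\end{proposition}

\subsection{Regular steps}
Away from critical points, energy increases. The exact amount of the increase will be needed in Section~\ref{sec:loss}.

\begin{lemma}\label{lem:gain}
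Fix a side and suppose that $|I|\le1$ and $3I\cap Z_q=\emptyset$. There is a continuous function $v_I$ on $\HH\cup\R$ that vanishes on $\R$, tends to $0$ at infinity, equals $u_I$ on $\HH\setminus\Omega_q$, and satisfies
\[
e(I+q\theta)=e(I)+D(v_I).
\]
Moreover, $v_{I+1}(z+1)=v_I(z)$.
\end{lemma}

\begin{proof}
The map $\tau^q$ is a translation near $3I$, and $J=\tau^q(I)$ is an integer translate of $I+q\theta$. Define $u'=u_J\circ T^q$ on $\Omega_q$ and $u'=0$ on $\HH\setminus\Omega_q$.

For $\varepsilon>0$, the set $\{u_J\ge\varepsilon\}$ is compact in $\HH\cup\psi(3J)$, so its image under $T^{-q}$ is compact in $\Omega_q\cup\psi(3I)$. Hence $(u'-\varepsilon)_+$ is locally Lipschitz in $\HH$ and extends continuously to $\R\cup\{\infty\}$. Letting $\varepsilon\to0$, we see that $u'$ is continuous, has the same boundary values as $u_I$, and has energy $D(u_J)=e(I+q\theta)$. Put $v_I=u_I-u'$ and apply Dirichlet's principle (D2). The last assertion follows from Lemma~\ref{lem:lift}(1).
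\end{proof}

\subsection{Critical steps}

\begin{lemma}\label{lem:crit}
If $|I|\le2^{-n_0}$, then $\be(I)\le d\,\be(I+\theta)+C$.
\end{lemma}

\begin{proof}
Let $t=|I|$ and $\tilde\phi_I=\sum_{k\in\Z}\phi_{I+k}$. Let $\tilde e^\bullet(I)$ be the energy of the harmonic function on $Y^\bullet$ whose value at $h^\bullet(x)$ is $\tilde\phi_I(x)$. We first check that on each side
\begin{equation}\label{eq:compare}
|e(I)-\tilde e(I)|\le2d.
\end{equation}
Let $\ell=|\psi(3I)|$. By \eqref{eq:deriv}, $|\psi(3I-\theta)|\ge\ell/d$. Since $3I$ and $3I-\theta$ are disjoint modulo $1$, we get $\ell\le d/(d+1)$. By (D3),
\[
\tilde e(I)=\int_{\Ch}\big(\tilde\phi_I(x)-\tilde\phi_I(y)\big)^2\,d\Lambda.
\]
This integrand differs from the one in \eqref{eq:e} by at most $2$, and only on chords joining two different integer translates of $3I$. Such chords have $\eta-\xi\ge1-\ell$, so their measure in $\Ch$ is at most $\ell/(1-\ell)\le d$. This proves \eqref{eq:compare}.

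Now put $J=I+\theta$ and define a continuous function $U$ on $\RS$. On each $Y^\bullet$, it is the harmonic function with boundary values $\tilde\phi_J$. On the ring, it is given by
\[
U\big(\Phi(e^{2\pi(s+ix)})\big)=\tilde\phi_J(x)\Big(1-\frac{\min(s,\mu-s)}t\Big)_+,\qquad 0\le s\le\mu.
\]
In the coordinates $(s,x)$, we have $|\nabla U|^2\le2/t^2$, and the support has area at most $6t^2$. So the ring contributes at most $12\pi$ to $D(U)$, for every $\mu$. The function $U\circ f$ takes the value $\tilde\phi_I(x)$ at both $h^0(x)$ and $h^\infty(x)$. By (D1) and (D2),
\[
\tilde e^0(I)+\tilde e^\infty(I)\le D(U\circ f)=d\,D(U)\le d\big(\tilde e^0(J)+\tilde e^\infty(J)+12\pi\big).
\]
Together with \eqref{eq:compare}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
Let $N=2^n$ and $|I|=t=1/N$. By (R), each real number lies in at most $3\kappa+1$ of the intervals $3I+k\theta+m$, where $0\le k<N$ and $m\in\Z$. In particular, $3I+k\theta$ meets $Z^0\cup Z^\infty$ for at most $C$ values of $k<N$. Apply Lemma~\ref{lem:crit} at those times, and Lemma~\ref{lem:gain} with $q=1$ on both sides at all other times. We obtain
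\[
\be(I)\le C\,\be(I+k\theta)+C\qquad\text{for }0\le k<N.
\]
The same bound on overlaps, inserted in \eqref{eq:e}, gives on each side
\[
\frac1N\sum_{k=0}^{N-1}e(I+k\theta)\le Ct\int_{\Ch}\min\Big(1,\frac{(y-x)^2}{t^2}\Big)\,d\Lambda.
\]
Average the first inequality over $k$ and use \eqref{eq:dyadic}.
\end{proof}

\section{Loss of Liouville measure}\label{sec:loss}

Fix a side. We discard the null set of chords with an endpoint in some $Z_q$. The map $(x,y)\mapsto(\tau(x),\tau(y))$ then acts on $\Ch$, and we also call it $\tau$. It is injective, because $\tau(x)$ determines $x$ modulo $1$ and $\tau$ is increasing. Let $P_q$ be the measure on $\Ch$ given by $p_q(\xi,\eta)\,d\xi\,d\eta$. By \eqref{eq:p}, it is non-negative, and
\begin{equation}\label{eq:P}
\Lambda(S)=P_q(S)+\Lambda(\tau^q(S))\qquad\text{for Borel sets }S\subset\Ch.
\end{equation}
Thus $P_q$ is the Liouville measure lost in $q$ steps. The goal of this section is the following bound.

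\begin{proposition}\label{prop:loss}
For all $q\ge1$ and $n\ge0$,
\[
P_q\{y-x\ge2^{1-n}\}\le C(q\,\bE_n+2^n).
\]
\end{proposition}

Fix $q$ and $n$, and put $N=2^n$ and $t=1/N$. For a periodic function on $\HH$, let $\Dper$ denote its energy over one period. We will build a function of small energy that separates most of $\R$ from $\HH\setminus\Omega_q$, and then bound $P_q$ by that energy.

\subsection{Averaging the gain}
Call an interval $I$ of length $t$ \emph{singular} if $3I$ meets $Z_q$, and \emph{regular} otherwise. For regular $I$, the function $v_I$ is given by Lemma~\ref{lem:gain}. For singular $I$, put $v_I=u_I$.

\begin{lemma}\label{lem:tiling}
There is a tiling of $\R$ by intervals $I_i=[x_0+it,\,x_0+(i+1)t]$, $i\in\Z$, such that
\[
\sum_{i=0}^{N-1}D(v_{I_i})\le12dq\,\bE_n.
\]
\end{lemma}

\begin{proof}
Write $I(x)=[x,x+t]$, and let $X$ be the set of $x\in[0,1]$ for which $I(x)$ is singular. Its Lebesgue measure is at most $6dqt$. The function $x\mapsto e(I(x))$ is bounded, measurable and $1$-periodic, so $e(I(x)+q\theta)-e(I(x))$ has integral zero over $[0,1]$. By Lemma~\ref{lem:gain},
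\[
\int_{[0,1]\setminus X}D(v_{I(x)})\,dx=\int_X\big(e(I(x))-e(I(x)+q\theta)\big)\,dx\le\int_Xe(I(x))\,dx.
\]
On $X$ we have $D(v_{I(x)})=e(I(x))$. Therefore
\[
\int_0^t\sum_{i=0}^{N-1}D(v_{I(x+it)})\,dx=\int_0^1D(v_{I(x)})\,dx\le12dqt\,\bE_n,
\]
and some $x_0\in[0,t]$ has the required property.
\end{proof}

\subsection{A separating function}
Fix this tiling, and let $W$ be the union of the intervals $3I_i$ over all singular $I_i$. It contains $Z_q$. Each point of $Z_q$ lies in at most four of the $3I_i$, so $W$ consists of at most $24dq$ tiles per period.

\begin{lemma}\label{lem:V}
There is a continuous $1$-periodic function $V:\HH\cup\R\to[0,1]$ such that $V=0$ on $\psi(\R\setminus W)$, $V=1$ on $\HH\setminus\Omega_q$, and
\[
\Dper(V)\le C(q\,\bE_n+N).
\]
\end{lemma}

\begin{proof}
Put
\[
u=\sup_{i\in\Z}u_{I_i},\qquad v=\sup_{i\in\Z}|v_{I_i}|,\qquad V=\min\big(1,\ 2v+(1-2u)_+\big).
\]
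Each of the two families consists of the integer translates of $N$ continuous functions tending to $0$ at infinity. So $u$, $v$ and $V$ are continuous and $1$-periodic. On $\HH\setminus\Omega_q$ we have $v=u$, and hence $V=1$. On $\psi(\R\setminus W)$ we have $u=1$ and $v=0$, and hence $V=0$.

By (D4) and Lemma~\ref{lem:tiling}, $\Dper(v)\le12dq\,\bE_n$. It remains to estimate $(1-2u)_+$. The function $u_{I_i}$ is at least the harmonic measure of $\psi(I_i)$, so it is at least $1/2$ on the half-disk with diameter $\psi(I_i)$. Thus $(1-2u)_+$ vanishes on all these half-disks. What remains of one period of $\HH$ is a union of $N$ ideal triangles with a vertex at $\infty$, of total hyperbolic area $\pi N$. Harnack's inequality gives $|\nabla u_{I_i}(z)|\le1/\im z$, and by (D4) the same bound holds for $u$. Hence $\Dper\big((1-2u)_+\big)\le4\pi^2N$.
\end{proof}

\subsection{Bounding the loss}

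\begin{proof}[Proof of Proposition~\ref{prop:loss}]
Write $F=T^q$, and let $\Sigma=\R\setminus F(\psi(\R\setminus Z_q))$. Fix $\xi\in\psi(\R\setminus Z_q)$. In the second term of $p_q$, substitute $w=F(\eta)$. For small $\varepsilon>0$ this gives
\begin{align*}
\int_{|\eta-\xi|>\varepsilon}p_q(\xi,\eta)\,d\eta
={}&\frac2\varepsilon-\frac{F'(\xi)}{F(\xi+\varepsilon)-F(\xi)}-\frac{F'(\xi)}{F(\xi)-F(\xi-\varepsilon)}\\
&+\int_\Sigma\frac{F'(\xi)\,dw}{(w-F(\xi))^2}.
\end{align*}
By Taylor expansion, the first three terms add up to $O(\varepsilon)$. Let $\varepsilon\to0$ and integrate over $\xi\in B:=\psi([0,1)\setminus W)$. Since $p_q\ge0$, we obtain
\begin{equation}\label{eq:sigma}
P_q\{x\notin W\}\le\int_B\int_\R p_q(\xi,\eta)\,d\eta\,d\xi=\int_{F(B)}\int_\Sigma\frac{dw\,dw'}{(w-w')^2}.
\end{equation}

Consider $V\circ F^{-1}$. By Lemma~\ref{lem:lift}, it is continuous on $\HH\cup\R$ and has period $d_\bullet^{\,q}$. By conformal invariance, its energy over this period is at most $\Dper(V)$. It vanishes on $F(B)$, a set whose points are distinct modulo $d_\bullet^{\,q}$.

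We claim that it equals $1$ almost everywhere on $\Sigma$. Let $w\in\Sigma$. The point $F^{-1}(w)$ lies neither in $\Omega_q$ nor in $\psi(\R\setminus Z_q)$. If it lies in $\psi(Z_q)$, then $\Pi(w)$ is a critical value of $f^q$, which happens for only countably many $w$. Otherwise it lies in $\HH\setminus\Omega_q$, where $V=1$. This proves the claim.

By the periodic Douglas inequality (D3), the right side of \eqref{eq:sigma} is therefore at most $\Dper(V)\le C(q\,\bE_n+N)$.

It remains to consider chords with $x\in W$ and $y-x\ge2t$. If $x\in I_i$, such a chord reaches beyond $I_{i+1}$. Since $P_q\le\Lambda$, inequality \eqref{eq:ratio} shows that each tile of $W$ contributes at most $\bE_n$. The total is at most $24dq\,\bE_n$.
\end{proof}

\section{Trading many scales for one}\label{sec:trade}

We now show that the measure of short chords is eventually lost. With the previous section, this yields the second inequality.

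\begin{proposition}\label{prop:trade}
If $0\le m\le n-2$, then $\sum_{j=m}^{n-2}\ba_j\le C(\bE_n+2^{n-m})$.
\end{proposition}

\begin{lemma}\label{lem:kac}
Let $q=2^m$ and $j\ge m\ge0$. On each side,
\[
a_j\le\frac{2\kappa}q\big(P_q(S_j)+1\big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lift}(4), $\tau$ either preserves the length of a chord or increases it by a positive integer. The second case occurs whenever a point of $c+\Z$ lies between the endpoints. Put $k_0=\kappa2^{j+1}$. By (R), every chord in $S_j$ has a point of $c-k\theta+\Z$ between its endpoints, for some $0\le k<k_0$. Hence all chords in $\tau^{k_0}(S_j)$ have length greater than $1$.

Define $Q_0=S_j$ and $Q_{i+1}=\tau^q(Q_i)\cap S_j$. Then $Q_{k_0/q}$ is empty, and $\tau^q(Q_i)\subset Q_{i+1}\cup\{y-x>1\}$. By \eqref{eq:P} and \eqref{eq:long},
\[
\Lambda(Q_i)\le P_q(S_j)+\Lambda(Q_{i+1})+1.
\]
Summing over $0\le i<k_0/q$ gives $\Lambda(S_j)\le(k_0/q)\big(P_q(S_j)+1\big)$.
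\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trade}]
Use the same $q=2^m$ for all $j$. The sets $S_m,\dots,S_{n-2}$ are disjoint and consist of chords of length at least $2^{1-n}$. By Lemma~\ref{lem:kac} and Proposition~\ref{prop:loss}, on each side
\[
\sum_{j=m}^{n-2}a_j\le\frac{2\kappa}q\Big(P_q\{y-x\ge2^{1-n}\}+n-m\Big)\le C(\bE_n+2^{n-m}).\qedhere
\]
\end{proof}

\section{A priori bounds}\label{sec:bounds}

\begin{theorem}\label{thm:energy}
For all $n\ge n_0$, we have $\bE_n\le C$.
\end{theorem}

\begin{proof}
Let $L\ge n_0$ be an integer, and let $M$ be the supremum of all sums of $L$ consecutive terms of the sequence $(\ba_j)$. By Lemma~\ref{lem:finite}, $M<\infty$. Let $m\ge0$ and $m+L<n\le m+2L$. Propositions~\ref{prop:trade} and~\ref{prop:spread} give
\[
\sum_{j=m}^{m+L-1}\ba_j\le C_1\Big(\sum_{i\in\Z}2^{-|i|}\ba_{n+i}+4^L\Big),
\]
where $C_1$ depends only on $d$ and $\beta(\theta)$, and not on $L$. Average over the $L$ allowed values of $n$. For each fixed $i$, the terms $\ba_{n+i}$ add up to at most $M$. Taking the supremum over $m$, we get
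\[
M\le\frac{3C_1}L\,M+C_14^L.
\]
Choose $L=\max(n_0,\lceil6C_1\rceil)$. Then $M\le2C_14^L$, so $\ba_j\le C$ for all $j$. Now apply Proposition~\ref{prop:spread} once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix a side. By Theorem~\ref{thm:energy} and \eqref{eq:ratio}, adjacent intervals of length $2^{-n}$, $n\ge n_0$, have $\psi$-images whose lengths have ratio at most $C$.

Consider two adjacent intervals of any common length $s$. If $s\le1$, take the least $n\ge n_0$ with $2^{-n}\le s$, and tile $\R$ by intervals of length $2^{-n}$ starting at the common endpoint. Each of our two intervals contains the tile at that endpoint and is covered by at most $2^{n_0}$ consecutive tiles. So their images have comparable lengths. If $s\ge1$, both images have length between $\lfloor s\rfloor$ and $\lceil s\rceil$. Thus $\psi^0$ and $\psi^\infty$ are $C$-quasisymmetric.

Their Beurling--Ahlfors extensions \cite{BA56} are $K$-quasiconformal homeomorphisms $\hat\psi^\bullet$ of $\HH$ commuting with $z\mapsto z+1$, where $K$ depends only on $C$. Define $\Psi=\Phi$ on $\{1\le|z|\le e^{2\pi\mu}\}$, put $\Psi(0)=0$ and $\Psi(\infty)=\infty$, and for $z\in\HH$ put
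\[
\Psi(e^{2\pi iz})=\Pi^0(\hat\psi^0(z)),\qquad
\Psi(e^{2\pi\mu}e^{2\pi i\bar z})=\Pi^\infty(\hat\psi^\infty(z)).
\]
These definitions agree along the two circles, since $\Pi^\bullet\circ\psi^\bullet=h^\bullet$. So $\Psi$ is a homeomorphism of $\RS$. It is $K$-quasiconformal off two round circles and two points, and hence everywhere. It is conformal on the annulus, conjugates $R_\theta$ to $f$ on its closure, and maps the two circles onto the components of $\partial A$.
\end{proof}

\appendix
\section{Dirichlet energy}\label{sec:app}

The following facts are classical; see \cite{Ahl73,Dou31} for Dirichlet's principle and Douglas's formula. All functions are real, bounded, continuous, and locally in the Sobolev class $W^{1,2}$.

\begin{itemize}
\item[(D1)] Energy is invariant under conformal and anticonformal maps, and $D(U\circ f)=d\,D(U)$ for a rational map $f$ of degree $d$. A continuous function that has finite energy on both sides of a quasicircle is in $W^{1,2}$ across it, and the energies add. (This is clear for a round circle, and quasiconformal maps preserve $W^{1,2}$ and null sets.)

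\item[(D2)] \emph{Dirichlet's principle.} Let $u$ and $u'$ be continuous on the closure in $\RS$ of a Jordan domain, with the same boundary values. If $u$ is harmonic and $D(u')<\infty$, then $D(u')=D(u)+D(u'-u)$.

\item[(D3)] \emph{Douglas's formula.} If $u$ is harmonic in $\HH$ and continuous on $\HH\cup\R\cup\{\infty\}$, then
\[
D(u)=\iint_{\xi<\eta}\frac{(u(\xi)-u(\eta))^2}{(\xi-\eta)^2}\,d\xi\,d\eta.
\]
If $u$ is continuous on $\HH\cup\R$ and has period $k$, then
\[
\Dper(u)\ge\iint_{\{\xi<\eta\}/k\Z}\frac{(u(\xi)-u(\eta))^2}{(\xi-\eta)^2}\,d\xi\,d\eta,
\]
with equality when $u$ is harmonic. (This is the formula in the disk, written in the coordinate $e^{2\pi iz/k}$, combined with (D2).)

\item[(D4)] If $v_i\to0$ locally uniformly as $|i|\to\infty$, then $v=\sup_i|v_i|$ is continuous, and $|\nabla v|^2\le\sup_i|\nabla v_i|^2\le\sum_i|\nabla v_i|^2$ almost everywhere. (Locally, $(v-\varepsilon)_+$ is a maximum of finitely many functions.)
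\end{itemize}

\end{document}
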